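\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypo}{Hypothesis (H)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Convergence Proof for a Particle Method for Diffusion in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Patacchini, Sternberg and Wolansky on the convergence of their particle method for one-dimensional diffusive gradient flows. The particles are compared directly with the cell averages of the quantile function of the exact solution, and no slope or subdifferential has to be computed. The argument allows any initial datum of finite energy and also covers the whole real line, a case which those authors left open.
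\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation by particles of the diffusion equation
\begin{equation}\label{eq:pde}
	\begin{cases}
	\rho_t=\big(\rho\,(H'(\rho))_x\big)_x, & t\in(0,T],\ x\in\Omega,\\
	\rho(0,\cdot)=\rho_0,
	\end{cases}
\end{equation}
posed on $\Omega=\R$, or on $\Omega=[-\ell,\ell]$ with no flux through the boundary. The unknown takes values in $\Pt(\Omega)$, the space of probability measures on $\Omega$ with finite second moment, endowed with the quadratic Wasserstein distance $d_2$. Following \cite{JKO,AGS}, we understand \eqref{eq:pde} as the gradient flow of the \emph{continuum energy}
\[
	E(\rho)=\int_\Omega H(\rho(x))\dd x,
\]
which is set to $+\infty$ when $\rho$ has no density. Throughout, $H$ either is the entropy density
\begin{equation}\label{eq:heat}\tag{HE}
	H(a)=a\log a,
\end{equation}
which gives the heat equation, or meets the following requirement.

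\begin{hypo}
$H\colon[0,\infty)\to[0,\infty)$ is continuous, convex and superlinear, and $H(0)=0$.
\end{hypo}

In both cases $h(u):=uH(1/u)$ is convex and non-increasing on $(0,\infty)$, and $h(0^+)=+\infty$.

The method of \cite{CHPW,CPSW} spreads the mass of each of $N$ particles over a ball whose diameter is the distance to the nearest neighbour. The particles follow the gradient flow of the energy $E_N$ of the resulting density. Carrillo, Patacchini, Sternberg and Wolansky \cite[Theorem 3.4]{CPSW} obtain convergence on a bounded interval from the criterion of Sandier and Serfaty \cite{SS,Serfaty}, which asks for a lower bound on the slopes of the non-smooth energies $E_N$. That bound is the heart of their proof. It involves a case-by-case description of the minimal subgradient, discrete maximum and minimum principles, an estimate on ratios of neighbouring gaps, and the Fisher information of an interpolant. Lei \cite{Lei} takes the same route in $p$-Wasserstein spaces.

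Our proof uses none of these steps. We write both flows in terms of quantile functions, differentiate their squared distance in $L^2(0,1)$, and test the discrete flow against the cell averages of the continuum one. The main point is Lemma \ref{lem:upper}: for \emph{every} measure of finite energy, these averages have asymptotically no more energy than the measure itself. After Jensen's inequality, the nearest-neighbour rule survives only in a functional which is $2$-Lipschitz on $L^1(0,1)$ and is essentially a Riemann sum on continuous functions. Heat and nonlinear diffusions, on the interval and on the line, are all treated at once. Apart from basic analysis we quote only Propositions \ref{prop:quantile} and \ref{prop:hilbert}, two textbook statements which involve no approximation and on which \cite{CPSW} relies as well.

Several ingredients come from earlier work. Quantile functions are the usual setting for Lagrangian schemes in one dimension, see \cite{MO,CMW}. Averaging and Jensen's inequality are familiar tools for discretising convex functionals; compare \cite{DPR}. Deng, Gangbo and Wang \cite{DGW} use cell averages of quantile functions in a study of implicit schemes at fixed time step, for an energy without the nearest-neighbour minimum. Testing two variational inequalities against each other is standard in error analysis, see for instance \cite{NSV}. Our Lemma \ref{lem:lower} adapts the idea of \cite[Lemma 5.1]{CPSW}, and our final use of the energy identity is as in \cite{SS,Serfaty}. Lastly, the principle that variational convergence of convex energies forces convergence of their flows is due to Attouch \cite{Attouch}; metric versions are in \cite{Ortner,DS,MS}. On an interval one could combine such a result with the $\Gamma$-convergence theorem \cite[Theorem 5.3]{CPSW}. That theorem, however, is proved by Taylor expansions, mollification and a diagonal argument, under a condition on $H$ which is not assumed in \cite[Theorem 3.4]{CPSW}. Lemma \ref{lem:upper} replaces this construction, and since averaging is an orthogonal projection, we need no abstract stability theorem either.

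Section \ref{sec:flows} places the two gradient flows in $L^2(0,1)$, and Section \ref{sec:main} contains the statement. Two bounds on $E_N$ are established in Section \ref{sec:energy}, and the theorem is deduced from them in Section \ref{sec:proof}.

\section{The gradient flows}\label{sec:flows}

\subsection{Continuum gradient flow}

Let $(M,d)$ be a metric space and $\phi\colon M\to\R\cup\{+\infty\}$. The metric derivative of a curve $v$, and the local slope of $\phi$ at a point $u$ where it is finite, are
\[
	|v'|_d(t)=\lim_{\tau\to t}\frac{d(v(\tau),v(t))}{|\tau-t|},\qquad
	|\partial\phi|(u)=\limsup_{w\to u}\frac{(\phi(u)-\phi(w))_+}{d(u,w)}.
\]
By $AC^2([0,T],M)$ we mean the absolutely continuous curves with $|v'|_d\in L^2(0,T)$. As in \cite{CPSW}, gradient flows are curves of maximal slope.

\begin{defn}[Gradient flow]
A curve $v\in AC^2([0,T],M)$ is a \emph{gradient flow} of $\phi$ if $\phi\circ v$ agrees almost everywhere with a non-increasing function $\varphi$ such that $\varphi'\leq-\frac12|v'|_d^2-\frac12|\partial\phi|(v)^2$ almost everywhere. A \emph{continuum gradient flow} is a gradient flow of $E$ in $(\Pt(\Omega),d_2)$.
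\end{defn}

We write $L^2=L^2(0,1)$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. Let $\K(\Omega)\subset L^2$ be the closed convex set of non-decreasing functions with values in $\Omega$. The \emph{quantile function} of a measure $\rho$ with distribution function $F$ is $Y(s)=\inf\{x: F(x)>s\}$; it pushes the Lebesgue measure on $(0,1)$ forward to $\rho$. We denote by $E_\R$ the energy on the whole line, so that $E$ is the restriction of $E_\R$ to $\Pt(\Omega)$.

The first result below is contained in \cite[Theorem 2.18]{Villani}, \cite{McCann} and \cite[Section 9.3]{AGS}, and the second in \cite[Chapter III]{Brezis} and \cite[Section 1.4]{AGS}.

\begin{prop}\label{prop:quantile}
The map $\rho\mapsto Y$ is an isometry from $(\Pt(\Omega),d_2)$ onto $\K(\Omega)$. As a function of $Y\in\K(\R)$, the energy $E_\R$ is convex and lower semi-continuous, with values in $\R\cup\{+\infty\}$.
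\end{prop}

\begin{prop}\label{prop:hilbert}
Let $\phi\colon L^2\to\R\cup\{+\infty\}$ be convex and lower semi-continuous. From each point where $\phi$ is finite there starts exactly one gradient flow $U$ of $\phi$. For almost every $t$, its time derivative $\dot U$ satisfies
\begin{gather}
	\ip{\dot U(t)}{U(t)-Y}\leq\phi(Y)-\phi(U(t))\quad\text{for all }Y\in L^2,\label{eq:vi}\\
	\|\dot U(t)\|=|U'|_{L^2}(t)=|\partial\phi|(U(t)),\label{eq:speed}
\end{gather}
and for every $t\in[0,T]$,
\begin{equation}\label{eq:identity}
	\phi(U(t))+\int_0^t\|\dot U\|^2\dd\tau=\phi(U(0)).
\end{equation}
\end{prop}

From now on we identify measures with their quantile functions, and extend every energy by $+\infty$ to the rest of $L^2$. This changes neither slopes nor gradient flows, so Proposition \ref{prop:hilbert} applies to the continuum gradient flow. We also need the usual expression of the energy in these variables, in which $Y'$ is the pointwise derivative of the monotone function $Y$.

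\begin{lem}\label{lem:formula}
If $E_\R(Y)<+\infty$, then $Y'>0$ almost everywhere, and
\begin{equation}\label{eq:formula}
	E_\R(Y)=\int_0^1h(Y')\dd s,\qquad \|h(Y')\|_{L^1}\leq E_\R(Y)+2\|Y\|+4.
\end{equation}
\end{lem}

\begin{proof}
The measure $\rho$ has a density, so $F(Y(s))=s$ for all $s$, and $F'=\rho>0$ at $\rho$-almost every point. The chain rule gives $\rho(Y)Y'=1$ almost everywhere. Thus $h(Y')=(H(\rho)/\rho)\circ Y$, whence $\int h(Y')=\int H(\rho)$ and $\int|h(Y')|=\int|H(\rho)|$. Next, $H(a)+a|x|\geq-e^{-|x|}$ for all $a\geq0$: this is trivial under (H), and under \eqref{eq:heat} the minimum over $a$ is $-e^{-|x|-1}$. So the negative part of $H(\rho)$ has integral at most $\int|x|\rho\dd x+2\leq\|Y\|+2$.
\end{proof}

\subsection{Particle method and discrete gradient flow}

For $N\geq2$, let $\A_N(\Omega)$ be the set of measures $\mu=\frac1N\sum_{i=1}^N\delta_{x_i}$ with $x_1<\dots<x_N$ in $\Omega$. The distance from $x_i$ to its nearest neighbour is
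\begin{equation}\label{eq:ri}
	r_i=\min_{j\in J_i}(x_{j+1}-x_j),\qquad J_i:=\{i-1,i\}\cap\{1,\dots,N-1\}.
\end{equation}
The balls $B_i=(x_i-r_i/2,x_i+r_i/2)$ are pairwise disjoint.

\begin{defn}[Discrete energy and gradient flow]\label{defn:discrete}
The \emph{discrete energy} of $\mu\in\A_N(\Omega)$ is
\begin{equation}\label{eq:EN}
	E_N(\mu)=\frac1N\sum_{i=1}^Nh(Nr_i)=E_\R(S_N\mu),\qquad\text{where }S_N\mu:=\frac1N\sum_{i=1}^N\frac{\chi_{B_i}}{r_i}.
\end{equation}
A \emph{discrete gradient flow} is a gradient flow of $E_N$ in $(\A_N(\Omega),d_2)$.
\end{defn}

The quantile function of $\mu$ equals $x_i$ on the \emph{cell} $I_i=(\frac{i-1}N,\frac iN)$. Hence $\A_N(\Omega)$ becomes a convex subset of the space $V_N\subset L^2$ of functions which are constant on each cell. On this set $E_N$ is convex, because $r_i$ is concave and $h$ is convex and non-increasing. It is also continuous there, and tends to $+\infty$ when two particles collide. Its extension to $L^2$ is therefore convex and lower semi-continuous, and Proposition \ref{prop:hilbert} applies to the discrete gradient flow too.

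\begin{rem}
In \cite{CPSW}, $r_1$ and $r_N$ are defined through two fictitious particles. For configurations in $\Omega$ this gives \eqref{eq:ri}, so Definition \ref{defn:discrete} agrees with \cite[Definitions 2.9 and 2.10]{CPSW}. When $\Omega=[-\ell,\ell]$, the fictitious particles also give an energy to configurations with $x_1=-\ell-\varepsilon$, by setting $r_1=b-\varepsilon$ with $b=x_2+\ell>\varepsilon$. For $N\geq3$, admitting these as competitors does not alter the slope. Indeed, moving $x_1$ back to $-\ell$ reduces the distance to every element of $\A_N(\Omega)$ and lowers $h(Nr_1)$ by $h(N(b-\varepsilon))-h(Nb)$. It raises $h(Nr_2)$ by at most $h(Nb)-h(N(b+\varepsilon))$, which is no larger by convexity. The right end is symmetric.
\end{rem}

\section{Main result and strategy}\label{sec:main}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Omega=[-\ell,\ell]$ or $\Omega=\R$, and let $H$ satisfy \eqref{eq:heat} or {\rm(H)}. Take $\rho_0\in\Pt(\Omega)$ with $E(\rho_0)<+\infty$, and let $(\mu_N)_{N\geq2}$ be discrete gradient flows such that
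\begin{equation}\label{eq:data}
	\lim_{N\to\infty}d_2(\mu_N(0),\rho_0)=0,\qquad\limsup_{N\to\infty}E_N(\mu_N(0))\leq E(\rho_0).
\end{equation}
Let $\rho\in AC^2([0,T],\Pt(\Omega))$ be the continuum gradient flow starting from $\rho_0$. Then, as $N\to\infty$,
\begin{equation}\label{eq:uniform}
	\sup_{t\in[0,T]}d_2(\mu_N(t),\rho(t))\to0,
\end{equation}
and
\begin{equation}\label{eq:limits}
	\begin{cases}
	|\mu_N'|_{d_2}\to|\rho'|_{d_2} & \text{in }L^2(0,T),\\
	E_N(\mu_N(t))\to E(\rho(t)) & \text{for every }t\in[0,T],\\
	|\partial E_N|(\mu_N)\to|\partial E|(\rho) & \text{in }L^2(0,T).
	\end{cases}
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 3.4]{CPSW}. There, $H$ satisfies \eqref{eq:heat}, or (H) together with smoothness and a doubling condition. The datum $\rho_0$ is $C^1$ and positive on its support $[-r,r]$, so it has finite energy. The initial particles lie in $[-r,r]$, have gaps of order $1/N$, converge narrowly to $\rho_0$ and satisfy the energy bound in \eqref{eq:data}. Narrow convergence on a compact interval implies convergence in $d_2$, so \eqref{eq:data} holds. The conclusion there is narrow convergence to some curve in $AC^2([0,T],\Pt(\Omega))$ at every time. The identification of this curve and the limits \eqref{eq:limits} are asserted for $\Omega=[-\ell,\ell]$, under a further hypothesis on $H''$. The case $\Omega=\R$ is posed as a question in \cite[Section 7.1]{CPSW}.
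\end{rem}

Let $P_N$ be the orthogonal projection of $L^2$ onto $V_N$, which replaces a function by its average on each cell. The plan is to use \eqref{eq:vi} for the discrete flow, with the projection of the continuum flow as the test point. This bounds the growth of the distance between the flows in terms of two values of $E_N$. We then need a lower bound for $E_N$ at arbitrary configurations and an upper bound at projections. Once \eqref{eq:uniform} is known, the limits \eqref{eq:limits} come from \eqref{eq:speed} and \eqref{eq:identity}.

\section{Conditions on the energy}\label{sec:energy}

\subsection{Lower bound}

Spreading the particles over their balls does not affect weak limits in $L^2$, which gives the first condition.

\begin{lem}\label{lem:lower}
We have $E_N(Y)\geq-6\|Y\|-4$ for all $Y\in\A_N(\Omega)$. If $Y_N\in\A_N(\Omega)$ and $Y_N\wto Y$ weakly in $L^2$ along a sequence of integers $N\to\infty$, then $\liminf E_N(Y_N)\geq E(Y)$ along that sequence.
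\end{lem}

\begin{proof}
Let $Y\in\A_N(\Omega)$ have particles $x_i$. The quantile function $S_NY$ maps $I_i$ into $B_i$, so $|S_NY-Y|\leq r_i/2$ on $I_i$. Moreover $\sum_ir_i\leq2(x_N-x_1)\leq4\max_i|x_i|\leq4\sqrt N\|Y\|$. Hence, for all $Z\in L^2$,
\begin{equation}\label{eq:spread}
	|\ip{S_NY-Y}{Z}|\leq\sum_{i=1}^N\frac{r_i}{2\sqrt N}\|Z\|_{L^2(I_i)}\leq2\|Y\|\max_i\|Z\|_{L^2(I_i)}.
\end{equation}
In particular $\|S_NY\|\leq3\|Y\|$, and the first claim follows from \eqref{eq:EN} and the inequality in \eqref{eq:formula}.

For the second, $(Y_N)$ is bounded, and the maximum in \eqref{eq:spread} tends to $0$ for each fixed $Z$. Thus $S_NY_N\wto Y$. Being convex and lower semi-continuous, $E_\R$ is weakly lower semi-continuous, so $\liminf E_N(Y_N)=\liminf E_\R(S_NY_N)\geq E_\R(Y)$. Finally $E_\R(Y)=E(Y)$, because $\K(\Omega)$ is weakly closed and so contains $Y$.
\end{proof}

\subsection{Upper bound}

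The second condition requires nothing of $Y$ beyond finite energy.

\begin{lem}\label{lem:upper}
If $E(Y)<+\infty$, then
\[
	E_N(P_NY)\leq2\|h(Y')\|_{L^1}\quad\text{for all }N\geq2,\qquad\text{and}\qquad\limsup_{N\to\infty}E_N(P_NY)\leq E(Y).
\]
\end{lem}

\begin{proof}
The value of $P_NY$ on $I_i$ is $x_i=N\int_{I_i}Y\dd s\in\Omega$. For $1\leq j\leq N-1$, consider the hat function $\kappa_j(s)=N(1-|Ns-j|)_+$. Each $\kappa_j$ is a probability density on $(0,1)$, and $\sum_j\kappa_j\leq N$. Since $Y$ is non-decreasing, Fubini's theorem and Lemma \ref{lem:formula} give
\[
	N(x_{j+1}-x_j)=N^2\int_{I_j}\big(Y(\sigma+\tfrac1N)-Y(\sigma)\big)\dd\sigma
	\geq N^2\int_{I_j}\int_\sigma^{\sigma+1/N}Y'(s)\dd s\dd\sigma=\int_0^1Y'\kappa_j\dd s>0.
\]
So $P_NY\in\A_N(\Omega)$. Put $f=h(Y')\in L^1(0,1)$. As $h$ is non-increasing and convex, Jensen's inequality yields $h(N(x_{j+1}-x_j))\leq\int_0^1f\kappa_j\dd s$. By \eqref{eq:ri} and \eqref{eq:EN},
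\[
	E_N(P_NY)\leq Q_N(f):=\frac1N\sum_{i=1}^N\max_{j\in J_i}\int_0^1f\kappa_j\dd s.
\]
Each $j$ lies in exactly two of the sets $J_i$, so for all $g\in L^1(0,1)$,
\begin{equation}\label{eq:lipschitz}
	|Q_N(f)-Q_N(g)|\leq\frac2N\sum_{j=1}^{N-1}\int_0^1|f-g|\kappa_j\dd s\leq2\|f-g\|_{L^1}.
\end{equation}
Taking $g=0$ proves the first claim. If $g\in C([0,1])$, then $\int_0^1g\kappa_j\dd s=g(i/N)+o(1)$ uniformly in $i$ and $j\in J_i$, so that $Q_N(g)\to\int_0^1g\dd s$. Such $g$ are dense in $L^1(0,1)$, and \eqref{eq:lipschitz} then gives $Q_N(f)\to\int_0^1f\dd s=E(Y)$.
\end{proof}

\section{Convergence of the gradient flows}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Let $X_N(t)$ and $X(t)$ be the quantile functions of $\mu_N(t)$ and $\rho(t)$. The letter $C$ stands for constants independent of $N$ and $t$.

\subsection{Uniform bounds}

By \eqref{eq:identity}, \eqref{eq:data} and Lemma \ref{lem:lower},
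\[
	\frac1T\|X_N(t)-X_N(0)\|^2\leq\int_0^t\|\dot X_N\|^2\dd\tau=E_N(X_N(0))-E_N(X_N(t))\leq C+6\|X_N(t)\|.
\]
Since $\|X_N(0)\|\leq C$, it follows that
\begin{equation}\label{eq:bounds}
	\|X_N(t)\|\leq C,\qquad E_N(X_N(t))\geq-C,\qquad\int_0^T\|\dot X_N\|^2\dd t\leq C.
\end{equation}
Also, $E(X(t))\leq E(\rho_0)$, so Lemmas \ref{lem:upper} and \ref{lem:formula} give
\begin{equation}\label{eq:projected}
	E_N(P_NX(t))\leq2\big(E(\rho_0)+2\|X(t)\|+4\big)\leq C.
\end{equation}

\subsection{Convergence of the curves}

Because $\dot X_N\in V_N$, we have $\ip{\dot X_N}{X}=\ip{\dot X_N}{P_NX}$. Using \eqref{eq:vi} for $X_N$, we find that, for almost every $t$,
\begin{align*}
	\frac12\frac{\mathrm d}{\mathrm dt}\|X_N-X\|^2&=\ip{\dot X_N}{X_N-P_NX}+\ip{\dot X}{X-X_N}\\
	&\leq E_N(P_NX)-E_N(X_N)+\ip{\dot X}{X-X_N}=:R_N.
\end{align*}
Fix a time $t$ at which \eqref{eq:vi} holds for $X$. By \eqref{eq:bounds}, there is a subsequence along which $R_N(t)$ tends to its upper limit and $X_N(t)$ converges weakly to some $Y\in L^2$. Lemmas \ref{lem:upper} and \ref{lem:lower}, followed by \eqref{eq:vi}, give
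\[
	\limsup_{N\to\infty}R_N(t)\leq E(X(t))-E(Y)+\ip{\dot X(t)}{X(t)-Y}\leq0.
\]
Thus $(R_N)_+\to0$ almost everywhere. By \eqref{eq:bounds} and \eqref{eq:projected}, $(R_N)_+\leq C(1+\|\dot X\|)$, which is integrable on $(0,T)$. Dominated convergence and \eqref{eq:data} now yield
\[
	\sup_{t\in[0,T]}\|X_N(t)-X(t)\|^2\leq\|X_N(0)-X(0)\|^2+2\int_0^T(R_N)_+\dd t\to0,
\]
and \eqref{eq:uniform} is proved.

\subsection{Convergence of the energies, metric derivatives and local slopes}

By \eqref{eq:uniform} and \eqref{eq:bounds}, $\dot X_N\wto\dot X$ weakly in $L^2(0,T;L^2)$. Together with Lemma \ref{lem:lower}, this gives, for every $t\in[0,T]$,
\[
	\liminf_{N\to\infty}E_N(X_N(t))\geq E(X(t)),\qquad
	\liminf_{N\to\infty}\int_0^t\|\dot X_N\|^2\dd\tau\geq\int_0^t\|\dot X\|^2\dd\tau.
\]
For the sum of these two sequences, \eqref{eq:identity} and \eqref{eq:data} give the opposite bound:
\[
	\limsup_{N\to\infty}\Big(E_N(X_N(t))+\int_0^t\|\dot X_N\|^2\dd\tau\Big)\leq E(\rho_0)=E(X(t))+\int_0^t\|\dot X\|^2\dd\tau.
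\]
Hence each sequence converges to its lower bound. For the first, this is the second line of \eqref{eq:limits}. For the second, at $t=T$, convergence of the norms turns the weak convergence of $\dot X_N$ into strong convergence in $L^2(0,T;L^2)$. Therefore $\|\dot X_N\|\to\|\dot X\|$ in $L^2(0,T)$. By \eqref{eq:speed}, this is both the first and the third line of \eqref{eq:limits}, and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
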